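\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\LTLt}{\mathrm{LTL}_{\calT}}
\newcommand{\phiT}{\varphi_{\calT}}
\newcommand{\phiB}{\varphi_{\mathbb{B}}}
\newcommand{\phiF}{\varphi_{\calF}}
\newcommand{\VR}{\mathit{VR}}
\newcommand{\force}{\mathit{force}}
\newcommand{\xs}{\overline{x}}
\newcommand{\ys}{\overline{y}}

\title{A Short Proof of Boolean Abstraction\\ for Realizability Modulo Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Boolean Abstraction}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Rodr\'iguez and S\'anchez showed that every specification in LTL modulo a
theory has an equi-realizable Boolean abstraction, so that realizability is
decidable whenever the $\exists^*\forall^*$ fragment of the theory is.
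We give a short and complete proof of this theorem.
When outputs are replaced by the truth values they give to the literals, the
two realizability problems become instances of a single problem.
A winning strategy then passes from either instance to the other by a renaming
of its inputs.
The proof needs no game arenas, no simulation relation and no determinacy
theorem.
It also covers pruned abstractions and theories with several models.
\end{abstract}

\section{Introduction}

A reactive system reads an infinite stream of inputs and answers each one
before it sees the next.
Realizability asks whether some such system meets a given temporal
specification.
For Linear Temporal Logic (LTL)~\cite{Pnu77} over Boolean variables, this
question is decidable~\cite{PR89}.

Specifications about data, such as integers or reals, can be written in
$\LTLt$, where literals of a first-order theory $\calT$ take the place of
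propositions.
One literal may then mix inputs and outputs, and both players may have
infinitely many moves.
Rodr\'iguez and S\'anchez~\cite{RS23} translate an $\LTLt$ specification
$\phiT$ into a Boolean specification $\phiB$, and their main theorem states
that one is realizable exactly when the other is.
Their proof establishes covering and non-emptiness properties of certain
quantified formulae, sets up a simulation between two game arenas, and invokes
memoryless determinacy to transfer strategies in each direction.

We replace these steps by one observation.
An input matters only through the set of truth assignments to the literals that
the system can still produce.
A system that has been offered a set can always behave as if it had been
offered a smaller one.
In both $\phiT$ and $\phiB$, every set on offer includes a set on offer in the
other specification, so the observation gives both directions of the theorem.

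\begin{example}\label{ex:run}
The running example of~\cite{RS23} has an integer input $x$ and an integer
output $y$:
\[
 \phiT=\Box\big((x<2\rightarrow\bigcirc(y>1))\wedge(x\geq 2\rightarrow y<x)\big).
\]
Write the truth values of $x<2$, $y>1$ and $y<x$ as three bits.
By varying $y$, the system can produce exactly the following strings:
\[
\begin{array}{ll}
 P_1=\{110,101,100\} & \quad\text{if } x\leq 1,\\
 P_2=\{010,001\}     & \quad\text{if } x=2,\\
 P_3=\{011,010,001\} & \quad\text{if } x\geq 3.
\end{array}
\]
The environment wins by offering $P_1$ and then $P_2$, because the second
answer would have to be $011$. \qed
\end{example}

Our contributions are:
(1) a proof of equi-realizability from two elementary lemmas;
(2) a proof of decidability that uses only queries of the form ``can the
environment force this set of assignments?''; and
(3) as short consequences, the correctness of pruning and a version of the
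theorem that is uniform in the interpretation of $\calT$.
Section~\ref{sec:abs} contains (1) and (2), and Section~\ref{sec:more}
contains (3).

\section{Preliminaries}

We use LTL with its standard semantics on infinite words, writing $\bigcirc$
for ``next'' and $\Box$ for ``always''.
A \emph{strategy} with inputs $I$ and outputs $O$ is a function
$\sigma\colon I^+\to O$.
Its \emph{response} to an input word $i_0i_1\cdots\in I^\omega$ is the word
$o_0o_1\cdots$ with $o_t=\sigma(i_0\cdots i_t)$.
Earlier outputs need not be arguments of $\sigma$, since earlier inputs
determine them.
The strategy \emph{realizes} a specification if, for every input word, the
trace $(i_0,o_0)(i_1,o_1)\cdots$ satisfies it.
A specification is \emph{realizable} if some strategy realizes it.

The only outside result that we use is due to Pnueli and Rosner~\cite{PR89}:
it is decidable whether an LTL formula, with its propositions split into inputs
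and outputs, is realizable.
We need it for decidability, but not for equi-realizability.

A theory $\calT$ comes with an interpretation, such as the integers or the
reals.
It may have several sorts, including a Boolean one, and all domains are
non-empty.
Its $\exists^*\forall^*$ fragment is \emph{decidable} if one can decide the
truth of sentences $\exists\xs\,\forall\ys.\,\psi$ with $\psi$ quantifier-free.
Theories with several interpretations are treated in
Section~\ref{sec:uniform}.

An $\LTLt$ specification $\phiT$ is an LTL formula whose atoms are literals
$l_1,\dots,l_n$ of $\calT$ over input variables $\xs$ and output variables
$\ys$.
Each literal is evaluated on the values of the current instant.
We write $X$ and $Y$ for the non-empty sets of valuations of $\xs$ and $\ys$.
Strategies for $\phiT$ have inputs $X$ and outputs $Y$.

\section{Boolean Abstraction}\label{sec:abs}

We first recall the construction of~\cite{RS23}, and then prove it correct.

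\subsection{Notation}

Take fresh Boolean variables $s_1,\dots,s_n$ and let
$\varphi'=\phiT[l_i\leftarrow s_i]$.
A \emph{choice} is a valuation of these variables, and $\calC$ is the finite
set of choices.
For $x\in X$ and $y\in Y$, let $\chi(x,y)$ be the choice that gives each $s_i$
the truth value of $l_i$ at $(x,y)$.
The semantics of $\LTLt$ says that
\begin{equation}\label{eq:T}
 (x_t,y_t)_{t\geq0}\models\phiT
 \quad\text{iff}\quad
 (\chi(x_t,y_t))_{t\geq0}\models\varphi'.
\end{equation}

\begin{definition}[Valid reaction]
The reaction to $x\in X$ is $R(x)=\{\chi(x,y)\mid y\in Y\}$.
The set of valid reactions is $\VR=\{R(x)\mid x\in X\}$.
\end{definition}

In~\cite{RS23}, a valid reaction is a partition $(P,A)$ of $\calC$ such that,
for some $x$, the system can produce every choice in $P$ and none in $A$.
That condition says $P=R(x)$, so the two definitions agree.

\subsection{The Boolean Specification}

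For $P\subseteq\calC$, let $[P]$ be the formula over $s_1,\dots,s_n$, in full
disjunctive normal form, whose models are the choices in $P$.

\begin{definition}[Abstraction]
Let $\calF$ be a family of subsets of $\calC$.
Take a Boolean input $e_P$ for each $P\in\calF$, and let $\mathit{one}$ state
that exactly one of these inputs is true.
With $s_1,\dots,s_n$ as outputs, define
\[
 \phiF=\varphi'\wedge\Box\Big(\mathit{one}\rightarrow
        \bigwedge_{P\in\calF}(e_P\rightarrow[P])\Big).
\]
The Boolean abstraction $\phiB$ is $\phiF$ for $\calF=\VR$.
\end{definition}

Thus $\phiB$ is the formula returned by Algorithm~1 of~\cite{RS23}.
For a valuation $e$ of the Boolean inputs, put $B(e)=P$ if $e_P$ is the only
true input, and $B(e)=\calC$ if $\mathit{one}$ fails.
The values of $B$ are the members of $\calF$ together with $\calC$, and the
definition of $\phiF$ reads
\begin{equation}\label{eq:B}
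 (e_t,c_t)_{t\geq0}\models\phiF
 \quad\text{iff}\quad
 (c_t)_{t\geq0}\models\varphi'\ \text{ and }\ c_t\in B(e_t)\text{ for all }t.
\end{equation}

\subsection{From Menus to Equi-Realizability}

Both $R$ and $B$ assign a set of choices to each input.

\begin{definition}[Menu]
A menu is a function $m\colon I\to2^{\calC}$ on a non-empty set $I$.
A strategy $\sigma\colon I^+\to\calC$ wins $m$ if its response $c_0c_1\cdots$
to every input word $i_0i_1\cdots$ satisfies $\varphi'$ and has $c_t\in m(i_t)$
for all $t$.
The menu is winning if some strategy wins it.
\end{definition}

\begin{lemma}\label{lem:menus}
$\phiF$ is realizable iff $B$ is winning, and $\phiT$ is realizable iff $R$ is
winning.
\end{lemma}

\begin{proof}
The first claim restates~\eqref{eq:B}.
For the second, consider the equation
\[
 \sigma(x_0\cdots x_t)=\chi\big(x_t,\rho(x_0\cdots x_t)\big).
\]
By the definition of $R$, every $\rho\colon X^+\to Y$ gives in this way a
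$\sigma$ with $\sigma(x_0\cdots x_t)\in R(x_t)$ for all finite input words, and
every such $\sigma$ comes from some $\rho$.
By~\eqref{eq:T}, $\rho$ realizes $\phiT$ iff $\sigma$ wins $R$. \qed
\end{proof}

\begin{lemma}[Renaming]\label{lem:rename}
If a menu $m$ is winning and every value of a menu $m'$ includes a value of
$m$, then $m'$ is winning.
\end{lemma}

\begin{proof}
For each input $j$ of $m'$, pick an input $h(j)$ of $m$ with
$m(h(j))\subseteq m'(j)$.
Let $\sigma$ win $m$, and put
\[
 \sigma'(j_0\cdots j_t)=\sigma\big(h(j_0)\cdots h(j_t)\big).
\]
The response of $\sigma'$ to $j_0j_1\cdots$ is the response of $\sigma$ to
$h(j_0)h(j_1)\cdots$.
So it satisfies $\varphi'$, and its letter at time $t$ lies in
$m(h(j_t))\subseteq m'(j_t)$. \qed
\end{proof}

We can now prove Theorems~1 and~2 of~\cite{RS23}.

\begin{theorem}\label{thm:main}
$\phiT$ is realizable if and only if $\phiB$ is realizable.
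More generally, let $\calF$ be any family of subsets of $\calC$.
\begin{enumerate}
\item[(a)] If every $R(x)$ includes a member of $\calF$, then realizability of
  $\phiF$ implies realizability of $\phiT$.
\item[(b)] If every member of $\calF$ includes some $R(x)$, then realizability
  of $\phiT$ implies realizability of $\phiF$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (a), every value of $R$ includes a value of $B$.
In (b), every value of $B$ includes a value of $R$, since the extra value
$\calC$ includes them all.
In each case Lemmas~\ref{lem:menus} and~\ref{lem:rename} give the implication.
The family $\VR$ meets both hypotheses. \qed
\end{proof}

\begin{theorem}\label{thm:dec}
If the $\exists^*\forall^*$ fragment of $\calT$ is decidable, then so is
$\LTLt$ realizability.
\end{theorem}

\begin{proof}
For $P\subseteq\calC$, let $\psi_P$ be $[P]$ with each $s_i$ replaced by $l_i$.
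The sentence
\[
 \force_P=\exists\xs\,\forall\ys.\,\psi_P
\]
says that $P$ includes some $R(x)$.
Compute the finite family $\calF=\{P\mid\force_P\text{ is true}\}$.
It meets the hypothesis of (b) by definition, and that of (a) because it
contains every $R(x)$.
Hence $\phiT$ is realizable iff the LTL formula $\phiF$ is, which is decidable
by~\cite{PR89}. \qed
\end{proof}

This completes the proof.
The formula $\phiB$ itself is computable under the same assumption, because
$P\in\VR$ iff
$\exists\xs.\,(\forall\ys.\,\psi_P\wedge\bigwedge_{c\in P}\exists\ys.\,\psi_{\{c\}})$
is true, and this sentence has an $\exists^*\forall^*$ prenex form.

\begin{remark}
We used no property of $\varphi'$ in the two lemmas, so they hold for any
winning set of words in $\calC^\omega$.
They also preserve finite memory.
In Lemma~\ref{lem:menus} the output of $\rho$ can be picked as a function of
$x_t$ and the current choice, so each construction only relabels the current
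input and output.
Theorem~\ref{thm:main} therefore holds for finite-state strategies as well,
with the same number of states on both sides.
\end{remark}

\section{Further Consequences}\label{sec:more}

\subsection{Pruned Abstractions}

The faster algorithms of~\cite[Sect.~4]{RS23} skip any reaction that includes a
valid reaction already found.
This needs no separate argument about strategies.

\begin{corollary}
If $\calF\subseteq\VR$ and every valid reaction includes a member of $\calF$,
then $\phiF$ and $\phiT$ are equi-realizable.
\end{corollary}

\begin{proof}
Both hypotheses of Theorem~\ref{thm:main} hold. \qed
\end{proof}

In Example~\ref{ex:run} we have $P_2\subseteq P_3$, so the family
$\{P_1,P_2\}$ suffices.

\subsection{Theories with Several Models}\label{sec:uniform}

Neither the formulae $\phiF$ nor the sentences $\force_P$ depend on the
interpretation.
So one query can serve for all interpretations.

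\begin{theorem}
From $\phiT$ one can compute an $\exists^*\forall^*$ sentence $U$ such that, for
every interpretation $M$, $\phiT$ is unrealizable over $M$ iff $M\models U$.
\end{theorem}

\begin{proof}
Using~\cite{PR89}, list the families $\calF\subseteq2^{\calC}$ for which
$\phiF$ is unrealizable.
Let $U$ be the disjunction, over these families, of
$\bigwedge_{P\in\calF}\force_P$.
After its bound variables are renamed apart, $U$ has an $\exists^*\forall^*$
prenex form.
If $M$ satisfies the disjunct of $\calF$, then $\phiT$ is unrealizable over $M$
by Theorem~\ref{thm:main}(b).
Conversely, if $\phiT$ is unrealizable over $M$, then
$\{P\mid M\models\force_P\}$ is on the list by Theorem~\ref{thm:main}(a), and
$M$ satisfies its disjunct. \qed
\end{proof}

Now let $\calT$ be any class of interpretations.
If validity of $\exists^*\forall^*$ sentences in $\calT$ is decidable, then so
is realizability over some member of $\calT$.
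If their satisfiability is decidable, then so is realizability over every
member.

\section{Related Work and Conclusions}

\subsubsection{Related work.}
The abstraction, Theorem~\ref{thm:dec}, the equivalence of $\phiT$ and $\phiB$,
and the idea that the environment prefers smaller reactions are all due to
Rodr\'iguez and S\'anchez~\cite{RS23}.
Our comparison is with the extended version of that paper; we have not
consulted the journal version~\cite{RS24}.
The proof in~\cite[App.~C]{RS23} first shows that every input satisfies some
reaction formula, that the valid reactions cover all inputs, and that none of
them is empty.
These steps disappear once $R$ is treated as a function.
That proof then asserts a simulation between arenas and restricts attention to
memoryless strategies.
The restriction needs care: when positions are just valuations of the
variables, even $\Box(p\leftrightarrow\bigcirc\bigcirc q)$, with input $p$ and
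output $q$, requires further memory.
Lemma~\ref{lem:rename} acts on arbitrary strategies, so the issue does not
arise.

The work closest to our argument concerns synthesis~\cite{RS23b,RGS24}.
It obtains a controller for $\phiT$ by placing a Boolean controller between a
\emph{partitioner}, which abstracts inputs, and a \emph{provider}, which finds
concrete outputs.
Unfolding Theorem~\ref{thm:main}(a) for $\calF=\VR$ gives that architecture,
with $h$ as the partitioner and the passage from $\sigma$ to $\rho$ as the
provider.
Those papers address this one direction, and take the correctness of the
abstraction from~\cite{RS23}.
Here the converse direction and pruning come from the same renaming.
Winkler~\cite{Win25} recovers decidability for finite traces by a different
route, through an AND-OR graph for the specification and a fixpoint of
first-order winning conditions.

Lemma~\ref{lem:rename} is elementary, and we do not claim the principle behind
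it.
It is a one-state case of alternating simulation~\cite{AHKV98}.
Comparing games by the sets of outcomes that a player can force is also
standard in game logic~\cite{Par85,BBE17}.

\subsubsection{Conclusion.}
A specification in $\LTLt$ and its Boolean abstraction are two menus for the
same winning condition, and every value of either menu includes a value of the
other.
Renaming inputs therefore carries winning strategies both ways.
The theory is needed only to determine which sets of choices the environment
can force, and each such question is an $\exists^*\forall^*$ sentence.

\end{document}
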